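\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\thispagestyle{empty}
\begin{center}
{\bf\Large Exact order-independent stability criteria for fractional systems with time-dependent orders in arbitrary dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{8mm}

\textbf{Abstract:} We determine which systems of Caputo equations, in any dimension, are stable for all time-dependent fractional orders and all time scales of the memory. A linear system with one common order has this property exactly when its eigenvalues are nonzero and have nonpositive real parts. With independent orders, the matrix must be nonsingular and weakly diagonally dominant. Any other nonsingular system is made exponentially unstable by arbitrarily small smooth periodic orders, so Matignon's criterion fails for variable orders. For nonlinear systems, uniform stability is shown to be equivalent to the existence of small convex invariant neighbourhoods for the associated first-order system.

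\medskip

\section{Introduction}

The orders of a fractional model are rarely known exactly, and in many applications they change as the process evolves. This has led to a large literature on variable-order derivatives \cite{SamkoRoss,LorenzoHartley,Coimbra,Sun}. A basic question is which stability conclusions survive when the orders are unknown.

For one constant order $q\in(0,1)$, Matignon's theorem \cite{Matignon} states that $^c\!D^qx=Ax$ is asymptotically stable if and only if all eigenvalues of $A$ are nonzero and satisfy $|\arg\lambda|>q\pi/2$. Systems with several constant orders were studied in \cite{DST}, and stability tests for given orders can be found in \cite{DHTT,DH}. Brandibur and Kaslik \cite{BK} described the order-independent stability and instability regions of planar systems, and left higher dimensions as an open question.

Much less is known for time-dependent orders, since there is no characteristic equation. Existence, uniqueness and Ulam--Hyers stability are treated in \cite{Sarwar,Zheng}. Exact stability conditions have been found for scalar fractional maps whose order has period two or three \cite{Gade}, and for scalar equations whose memory is erased at each change of order \cite{Khalid}. We know of no necessary and sufficient condition for differential systems that keep their memory. For nonlinear systems, the main tool is the method of convex Lyapunov functions \cite{Aguila,TuanTrinh}, which gives sufficient conditions.

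The aim of this paper is to solve the order-independent stability problem for time-dependent orders, in every dimension. The variables are divided into blocks, and each block has its own order. We prove that the sufficient conditions coming from convexity are also necessary, for both linear and nonlinear systems. In the linear case the criterion includes all boundary cases and comes with an algebraic decay rate.

For scalar blocks, the condition we obtain is the one that governs stability for all off-diagonal delays \cite{LewisAnderson,HofbauerSo}, and it is close to the convergence condition for chaotic relaxation \cite{ChazanMiranker}. The main new point is that a varying order can select which part of the past a variable remembers, and so imitate a varying delay. The proofs also use reiterated homogenization \cite{BLP} and the construction of invariant norms for matrix semigroups \cite{Barabanov,BergerWang}.

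Section 2 contains the definitions and basic tools. In Section 3 we state the main theorems, establish the stability estimate, construct the destabilizing orders, and then complete the proofs. Conclusions and open questions are given in Section 4, and two technical lemmas are proved in the Appendix.

\section{Preliminaries}

An \emph{admissible order} is a Lipschitz function $q:\R\to[q_-,q_+]$, where $0<q_-\le q_+<1$. The variable-order Caputo derivative is
$$\frac{1}{\Gamma(1-q(t))}\int_0^t(t-s)^{-q(t)}u'(s)\,ds .$$
We use it in Marchaud form. For $u$ continuous on $\R$ and bounded on $(-\infty,0]$, set
\begin{equation}\label{marchaud}
D^qu(t)=\lim_{\varepsilon\downarrow0}\int_\varepsilon^\infty\big(u(t)-u(t-r)\big)\,\nu_{q(t)}(dr),\qquad \nu_p(dr)=\frac{p\,r^{-1-p}}{\Gamma(1-p)}\,dr .
\end{equation}
Integration by parts shows that the two expressions agree if $u$ is constant on $(-\infty,0]$, absolutely continuous, and Lipschitz near $t$. For constant orders, \eqref{marchaud} is the usual extension of the Caputo derivative to continuous functions \cite{Vainikko}. Note that $\nu_p((r,\infty))=r^{-p}/\Gamma(1-p)$, and that $D^qe^{zt}=z^{q(t)}e^{zt}$ for $\Re z>0$.

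Write $x=(x_1,\dots,x_m)\in\R^{n_1}\times\dots\times\R^{n_m}=\R^n$. Let $P_k$ be the projection onto the $k$-th block, $|\cdot|$ the Euclidean norm, and $\|x\|=\max_k|x_k|$. We consider the system
\begin{equation}\label{nonlin}
D^{q_k}x_k(t)=c\,f_k(x(t)),\qquad t>0,\quad k=1,\dots,m,
\end{equation}
with $x=\varphi$ on $(-\infty,0]$. The Caputo problem corresponds to a constant history $\varphi\equiv x_0$. The constant $c>0$ is the time scale of the memory: the dimensionally consistent model $c^{\,q_k-1}D^{q_k}x_k=f_k(x)$ becomes \eqref{nonlin} when time is measured in units of $c$. Operators that depend on an order act on the $k$-th block with the order $q_k$.

We repeatedly use the following \emph{maximum principle}, which is immediate from \eqref{marchaud}:
\begin{equation}\label{MP}
\psi\ge0\text{ on }(-\infty,t],\quad \psi(t)=0\quad\Longrightarrow\quad D^q\psi(t)\le0 .
\end{equation}
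Suppose that $w>0$ and that $|u_k|/w$ attains a positive maximum $E$ over $(-\infty,t]$ at $t$. Taking $\psi=Ew-l\cdot u_k$ with $l=u_k(t)/|u_k(t)|$, we get
\begin{equation}\label{MP2}
E\,D^{q_k}w(t)\le |D^{q_k}u_k(t)| .
\end{equation}

For $\sigma\ge0$ put $L^\sigma u=e^{-\sigma t}D^q(e^{\sigma t}u)$. For $M\ge\sigma$, the difference $B=L^M-L^\sigma$ is the bounded operator
$$Bu(t)=\int_0^\infty(e^{-\sigma r}-e^{-Mr})\,u(t-r)\,\nu_{q(t)}(dr).$$
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem.G}
Fix $q_\pm$ and a bound for $\Lip q$. For all large $M$ there is a linear operator $G$ on the bounded left-continuous functions on $\R$, equipped with the supremum norm, such that:
\begin{itemize}
\item[i.] $L^MGF=F$, and $\|G\|\to0$ as $M\to\infty$;
\item[ii.] $GF(t)$ depends only on $F|_{(-\infty,t]}$, and $G$ preserves bounded pointwise convergence and commutes with translation by any period of $q$;
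\item[iii.] $G$ maps bounded sets to uniformly equicontinuous sets, and depends continuously, in operator norm, on $q$ in the supremum norm.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem.holder}
There are $C,\gamma>0$, depending only on $q_\pm$, with the following property. If $u$ is continuous and $|u|\le1$, $|D^qu|\le1$ on $(-\infty,0]$, then $|u(t)-u(s)|\le C|t-s|^\gamma$ for $s,t\le0$.
\end{lemma}

\begin{prop}
If $f$ is Lipschitz, $\varphi$ is bounded and Lipschitz, and the orders are admissible, then \eqref{nonlin} has a unique continuous solution on $\R$.
\end{prop}

\begin{proof}
Extend $\varphi$ by $\varphi(0)$ for $t>0$. Then $x=\varphi+e^{Mt}z$ is a solution provided that
$$z=G\big[\mathbf 1_{t>0}\,e^{-Mt}\big(cf(\varphi+e^{Mt}z)-D^q\varphi\big)\big].$$
For large $M$, the right-hand side is a contraction on the bounded continuous functions vanishing for $t\le0$. For uniqueness, apply \eqref{MP2} to the difference of two solutions, with $w=e^{Mt}$, $M\geq1$ and $M^{q_-}>c\Lip f$.
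\end{proof}

\begin{definition}
When $f(0)=0$, system \eqref{nonlin} is \emph{asymptotically stable} if, for constant histories $x_0$, we have $\sup_t\|x(t)\|\to0$ as $x_0\to0$, and $x(t)\to0$ as $t\to\infty$ for all small $x_0$.
\end{definition}

\begin{definition}
A \emph{product norm} is a norm $|x|_*=\max_k|x_k|_k$, where $|\cdot|_k$ is any norm on $\R^{n_k}$. For a real $n\times n$ matrix $A$, let $\mu(A)$ be the infimum of the numbers $\gamma$ for which some product norm satisfies $|e^{tA}x|_*\le e^{\gamma t}|x|_*$ for all $x$ and all $t\ge0$.
\end{definition}

\section{Main results}

We first consider the linear system
\begin{equation}\label{lin}
D^{q_k}x_k(t)=c\,(Ax(t))_k,\qquad k=1,\dots,m,
\end{equation}
with a constant history $x_0$. The main theorems are stated below and proved in Section \ref{sec.proofs}.

\subsection{Order-independent stability and instability results}

\begin{theorem}[Instability caused by varying orders]\label{thm.instab}
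Let $\det A\ne0$ and $\mu(A)>0$. There is $c_0>0$ with the following property. For every $c\in(0,c_0]$ and every $\bar q\in(0,1)$, there are positive trigonometric polynomials $q_1,\dots,q_m$ with a common period, satisfying $q_k+|q_k'|\le\bar q$, for which \eqref{lin} has a solution with
$$\limsup_{t\to\infty}t^{-1}\log\|x(t)\|>0 .$$
\end{theorem}

\begin{theorem}[Order-independent stability]\label{thm.stab}
Fix $\bar q\in(0,1)$. System \eqref{lin} is asymptotically stable for all $c>0$ and all admissible orders $q_k\le\bar q$ if and only if
$$\det A\ne0\quad\text{and}\quad\mu(A)\le0 .$$
In this case, for all admissible orders with values in $[q_-,q_+]\subset(0,1)$,
\begin{equation}\label{decay}
\|x(t)\|\le C(1+t)^{-q_-}\|x_0\|,\qquad t\geq 0,
\end{equation}
where $C$ depends only on $cA$, the blocks and $q_\pm$.
\end{theorem}

The criterion does not depend on $\bar q$. It is explicit in the two standard cases.

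\begin{cor}\label{cor}
The condition of Theorem \ref{thm.stab} is equivalent to the following.
\begin{itemize}
\item[i.] For one common order ($m=1$): every eigenvalue of $A$ satisfies $\lambda\ne0$ and $\Re\lambda\le0$.
\item[ii.] For independent orders ($m=n$): $\det A\ne0$, and all principal minors of the matrix with diagonal entries $-a_{ii}$ and off-diagonal entries $-|a_{ij}|$ are nonnegative.
\end{itemize}
\end{cor}

\begin{rem}
For a constant order, Matignon's sector grows to $\mathbb C\setminus[0,\infty)$ as $q\to0$. By Corollary \ref{cor}(i), all of this gain over the closed left half-plane is lost when the order may vary, however small it is kept. In particular, checking Matignon's condition for each value $q(t)$, or for $\max q$, does not prove stability. An explicit case with $c=1$ is given in Example \ref{ex}.
\end{rem}

\begin{rem}
For $m=n=2$, the criterion reads
$$a_{11}<0,\qquad a_{22}<0,\qquad 0<\det A\le2a_{11}a_{22}.$$
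For constant orders, the inequalities $a_{11}<0$, $a_{22}<0$, $\det A>0$ already give stability for all orders and all $c$ \cite{BK}. The upper bound on $\det A$ is thus due entirely to the variation of the orders.
\end{rem}

In the nonlinear case we allow small nonconstant histories. The statement is local, so nothing is lost by taking $f$ globally Lipschitz.

\begin{theorem}[Converse Lyapunov theorem]\label{thm.nonlin}
Let $f$ be Lipschitz with $f(0)=0$, and fix $\bar q\in(0,1)$. The following are equivalent.
\begin{itemize}
\item[i.] For every $\varepsilon>0$ there is $\delta>0$ such that the solution of \eqref{nonlin} satisfies $\sup\|x\|\le\varepsilon$ for all $c>0$, all admissible orders $q_k\le\bar q$, and all Lipschitz histories with $\sup\|\varphi\|\le\delta$.
\item[ii.] Every neighbourhood of $0$ contains a neighbourhood $C_1\times\dots\times C_m$ of $0$, with $C_k\subset\R^{n_k}$ compact and convex, which is positively invariant for $x'=f(x)$.
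\end{itemize}
\end{theorem}

Sublevel sets of a Lyapunov function $\max_kV_k(x_k)$ with convex $V_k$ have the form required in (ii). The theorem shows that the convexity imposed in the fractional Lyapunov method is unavoidable once the orders are allowed to vary.

\subsection{The stability estimate}

Let $\cA$ be the real algebra generated by $A,P_1,\dots,P_m$. Let $\cS\subset\cA$ be the smallest closed convex set that contains $I$ and is stable under the operations
\begin{equation}\label{op}
(K_1,\dots,K_m)\longmapsto e^{tA}\sum_kP_kK_k,\qquad t\ge0 .
\end{equation}
For $K\in\cS$, the set $\{K':K'K\in\cS\}$ has these same properties. Hence $\cS$ is a semigroup.

\begin{lemma}\label{lem.alg}
Let $\det A\ne0$.
\begin{itemize}
\item[i.] If $\mu(A)\le0$, then a linear change of variables inside each block makes $A$ block triangular, in such a way that each diagonal part generates a semigroup that is nonexpansive in a product norm.
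\item[ii.] If $\mu(A)>0$, then some interior point $K_*$ of $\cS$, relative to $\cA$, has the eigenvalue $2$.
\end{itemize}
\end{lemma}

\begin{proof}
The span of $\cS-I$ is invariant under left multiplication by each $P_k$ and each $e^{tA}$, and it contains $A$. It is therefore a left ideal of $\cA$ containing an invertible element, so it equals $\cA$. Thus $\cS$ has nonempty interior in $\cA$.

We show that the following are equivalent: (a) $\mu(A)\le0$; (b) every $K\in\cS$ has spectral radius at most $1$; (c) the conclusion of (i) holds.

Assume (a), and let $K$ be obtained from $I$ by finitely many convex combinations and operations \eqref{op}, with total time $t$. For each $\gamma>0$, the norm of $K$ is at most $e^{\gamma t}$ in a suitable product norm. Such matrices are dense in $\cS$, so (b) follows.

Assume (b), and take a composition series of the $\cA$-module $\R^n$. Its members are invariant under the $P_k$, so adapted bases can be chosen inside the blocks. Let $\cA'$ and $\cS'$ be the images of $\cA$ and $\cS$ on one irreducible factor. The form $\operatorname{tr}(XY)$ is nondegenerate on $\cA'$, because its kernel is an ideal of nilpotent matrices, and such an ideal annihilates an irreducible module. Since $\cS'$ spans $\cA'$ and $|\operatorname{tr}(XY)|\le n$ on $\cS'\times\cS'$, the set $\cS'$ is bounded. As $A$ is invertible, the means $t^{-1}\int_0^te^{sA}ds$ tend to $0$ on the factor, so $0\in\overline{\cS'}$.

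Let $(e_i)$ be a basis of the factor. By \eqref{op}, each set $\overline{\cS'}e_i$ is a product of compact convex sets and is invariant under $e^{tA}$. It also contains $0$ and $e_i$. The Minkowski sum $\sum_i(\overline{\cS'}e_i-\overline{\cS'}e_i)$ is then the unit ball of the required norm. This proves (c).

Assume (c). Rescaling the factors makes the off-diagonal part of $A$ arbitrarily small in the maximum of their norms, which is a product norm. This gives (a), and completes the proof of (i).

If $\mu(A)>0$, then (b) fails, so some interior point $K$ of $\cS$ has an eigenvalue $\zeta$ with $|\zeta|>1$. The convex hull of $\{\zeta^j:j\ge0\}$ contains $[1,\infty)$ if $\zeta$ is real. Otherwise it is $\mathbb C$, since no half-plane contains all these powers. For small $\varepsilon>0$ we can therefore find a convex combination $p$ of monomials with $\varepsilon\zeta+(1-\varepsilon)p(\zeta)=2$. Take $K_*=\varepsilon K+(1-\varepsilon)p(K)$.
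\end{proof}

\begin{lemma}\label{lem.est}
Let $\det A\ne0$ and $\mu(A)\le0$. There is $C$, depending only on $A$, the blocks and $q_\pm$, such that
$$\sup_{s\le t}\|y(s)\|\le C\sup_{0<s\le t}\|D^qy(s)-Ay(s)\|$$
for every continuous $y$ that vanishes on $(-\infty,0]$ and for which $D^qy$ exists on $(0,t]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.alg}(i) and back substitution, we may assume that $e^{tA}$ preserves the unit ball $\mathbb B$ of a product norm $|\cdot|_*$.

Suppose that the estimate fails. After translation and scaling, we obtain orders $q^j$ and functions $y^j:(-\infty,0]\to\mathbb B$ such that $|y^j(0)|_*=1$ and $D^{q^j}y^j-Ay^j\to0$ uniformly. By Lemma \ref{lem.holder}, we may assume that $y^j\to y$ locally uniformly.

Choose functionals $l^j=l^jP_k$ of dual norm $1$ with $l^jy^j(0)=1$. Along a subsequence, $k$ is fixed and $l^j\to l$. The invariance of $\mathbb B$ gives $l^jAy^j(0)\le0$, and hence
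$$\int_0^\infty\big(1-l^jy^j(-r)\big)\,\nu_{q^j_k(0)}(dr)\le o(1).$$
The integrand is nonnegative, so $ly\equiv1$.

We next claim that
\begin{equation}\label{const}
\text{if $l'=l'P_h$ for some $h$ and $l'y$ is constant, then $l'Ay\equiv0$.}
\end{equation}
Fix $t_*\le0$ and $\delta>0$. The function $l'y^j(t)-\delta|t-t_*|$ attains its maximum over $[t_*-1,0]$ at points $s_j\to t_*$. Evaluate \eqref{marchaud} for $l'y^j$ at $s_j$. The range $r\le1/2$ contributes at least $-C\delta$, and the range $r>1/2$ contributes $o(1)$ by dominated convergence. Thus $l'Ay(t_*)\ge-C\delta$. Letting $\delta\to0$, and repeating the argument with $-l'$, proves \eqref{const}.

Now let
$$F_i=\{z\in\mathbb B:\ lz=1,\ lAz=\dots=lA^iz=0\}.$$
We prove by induction that $F_i$ is a product set containing the range of $y$, and that every $lA^iP_h$ is constant on $F_i$. We use the fact that the maximizers of a linear functional on a compact product set form a product set, on which each block of the functional is constant. This fact settles the case $i=0$.

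If the assertion holds for $i$, then \eqref{const} gives $lA^iP_hAy\equiv0$ for each $h$, so $lA^{i+1}y\equiv0$. For $z\in F_i$, the inequality $le^{tA}z\le1$ gives $lA^{i+1}z\le0$. Hence $F_{i+1}$ is the set of maximizers of $lA^{i+1}$ on $F_i$, which completes the induction.

We have shown that $ly=1$ and $lA^iy=0$ for all $i\ge1$. This is impossible, because $I$ is a linear combination of $A,\dots,A^n$.
\end{proof}

\subsection{Construction of destabilizing orders}

When the orders are small and oscillate on widely separated time scales, $D^q$ behaves like the identity minus a combination of averages over these scales. We first study this limiting model.

Let $\T=\R/\mathbb Z$. For functions of $\theta\in\T^N$, let $E_j$ be the average over $\theta_{j+1},\dots,\theta_N$. Thus $E_0$ is the mean and $E_N$ is the identity. Let $\hat A$ be the $m\times m$ matrix with entries $\|P_kAP_h\|$, and let $\alpha$ be its largest row sum.

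\begin{definition}
A \emph{network} of depth $N\ge0$ is an operator
$$(\cL U)_k=a_kU_k+\sum_{j=0}^Nw_{kj}\,(U_k-E_jU_k),\qquad k=1,\dots,m,$$
whose \emph{rates} $a_k,w_{kj}\ge0$ are constant on the cells of a finite partition of $\T^N$ into boxes. It is \emph{subcritical} if there is a bounded measurable $v:\T^N\to(0,\infty)^m$ such that $(\cL-\hat A)v\ge1$ componentwise.
\end{definition}

Let $\cL$ be subcritical, and let $\Lambda$ bound the \emph{total rates} $a_k+\sum_jw_{kj}$. Then $\Lambda-\cL$ preserves positivity, and $v\ge1/\Lambda$. In the norm $\max_k\sup|U_k|/v_k$ we have
\begin{equation}\label{neumann}
\big\|\Lambda^{-1}(\Lambda-\cL+A)\big\|\le1-(\Lambda\|v\|_\infty)^{-1}.
\end{equation}
Hence $\cL-A$ is inverted by a Neumann series, and so is $\cL-\hat A$. Put $a=\sum_ka_kP_k$. The \emph{gain} of the network is the matrix
$$K=E_0(\cL-A)^{-1}a\in\cA .$$
Since $\cL I=a$, we also have
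\begin{equation}\label{KI}
E_0(\cL-A)^{-1}A=K-I .
\end{equation}

Appending idle variables increases the depth without changing the gain. We can also add new leading variables and \emph{run} a given network on a box in these variables, by using its rates there with the indices $j$ shifted accordingly. This copy is unaffected by the rest of the new network. In particular, running several subcritical networks on intervals that partition one leading variable produces any convex combination of their gains.

\begin{lemma}\label{lem.net}
Every element of $\cS$ is a limit of gains of subcritical networks.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the closure of the set of these gains. It is convex. For small $h>0$, the network of depth $0$ with $a_k=1/h$ is subcritical and has gain $(I-hA)^{-1}$, so $I\in\mathcal G$. It now suffices to prove that
\begin{equation}\label{gate}
(I-hA)^{-1}\sum_iP_iK_i\in\mathcal G\qquad\text{if }K_1,\dots,K_m\text{ are gains and }2\alpha h<1 .
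\end{equation}
Indeed, letting $h\to0$ and using $(I-tA/j)^{-j}\to e^{tA}$, we then see that $\mathcal G$ is stable under \eqref{op}.

Add two leading variables, and fix $0<p<1/m$. Split the range of $\theta_1$ into equal intervals $I_1,\dots,I_m$. On $I_i\times[0,p)$, run the network with gain $K_i$. On $I_i\times[p,1)$, set
$$w_{i1}=\frac1{hp},\qquad w_{k0}=\frac1{hp}\quad(k\ne i),$$
and let all other rates vanish.

To check subcriticality, keep the given functions $v$ on the copies, and let $V$ bound them. On $I_i\times[p,1)$, put $v_i=R$ and $v_k=2R$ for $k\ne i$, where $R\ge V$. On this set,
$$((\cL-\hat A)v)_i\ge\frac{R-V}{h}-2\alpha R,\qquad ((\cL-\hat A)v)_k\ge\frac{R}{mhp}-2\alpha R\quad(k\ne i).$$
Both quantities exceed $1$ for large $R$.

The function $U=(\cL-A)^{-1}a$ equals a constant matrix $u^i$ on $I_i\times[p,1)$, as the Neumann series shows. These matrices and the new gain $K$ satisfy
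\begin{gather*}
P_i(u^i-K_i)=hP_iAu^i,\qquad P_k(u^i-K)=hp\,P_kAu^i\quad(k\ne i),\\
K=\frac1m\sum_i\big((1-p)u^i+pK_i\big).
\end{gather*}
For $p=0$, the last two relations force $u^i=K$ for all $i$, and the first gives $(I-hA)K=\sum_iP_iK_i$. The linear system is therefore nonsingular at $p=0$. Letting $p\to0$ proves \eqref{gate}.
\end{proof}

The next proposition passes from networks to fractional equations.

\begin{prop}\label{prop.real}
Let $\Sigma\subset\cA$ be a simplex whose vertices are gains of subcritical networks with total rates at most $\Lambda$, where $\Lambda>\alpha$. Suppose that a point $K_*$ in the interior of $\Sigma$, relative to $\cA$, has the eigenvalue $2$. Then the conclusion of Theorem \ref{thm.instab} holds with $c_0=1/\Lambda$.
\end{prop}

\begin{proof}
Fix $c\le1/\Lambda$ and a small $\varepsilon>0$. We construct orders depending continuously on a parameter $K\in\Sigma$, and choose $K$ at the end. All estimates are uniform in $K$.

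\medskip\noindent\emph{Step 1. Continuous rates.}
Run the given networks on consecutive intervals of a new variable $\theta_1$, with lengths equal to the barycentric coordinates of $K$. The resulting network has gain $K$, a depth $N\geq 1$ independent of $K$, and $w_{k0}=0$.

Let $\chi=\min\{1,d/\delta\}$, where $d$ is the distance from $\theta$ to the boundaries of the cells. Replace $\cL$ by $\chi\cL+(1-\chi)\Lambda$. Thus $w_{kj}$ becomes $\chi w_{kj}$, and $a_k$ becomes $\chi a_k+(1-\chi)\Lambda$. The new rates are continuous in $(K,\theta)$.

The positive operator $\Lambda-\cL$ has been multiplied by $\chi\le1$, so the same $v$ works and \eqref{neumann} still holds. The Neumann series for the gain therefore converges uniformly in $\delta$ and $K$. Each of its terms changes by $O(\delta)$ in $L^1(\T^N)$. We fix $\delta$ so that the new gain is within $\varepsilon$ of $K$.

From now on $\cL$ denotes the new operator, and $v=(\cL-\hat A)^{-1}1$. This function is positive and continuous in $(K,\theta)$.

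\medskip\noindent\emph{Step 2. Encoding the rates by a single function per block.}
Define the continuous probability weights
$$W_{k,-1}=W_{k0}=\frac{ca_k}2,\qquad W_{kj}=cw_{kj}\ \ (1\le j<N),\qquad W_{kN}=1-\sum_{j<N}W_{kj}.$$
On the $k$-th block we have $c\cL=\mathrm{Id}-\sum_{j=1}^NW_{kj}E_j$.

For a large integer $Z$, let $\ell_j=Z^{2(N-j)+1}$ for $0\le j\le N$, and let $\ell_{N+1}=0$, $\ell_{-1}=\infty$. For $b>0$, the numbers
$$\pi_j(b)=e^{-b\ell_{j+1}}-e^{-b\ell_j},\qquad -1\le j\le N,$$
are also probability weights. At $b=Z^{-2(N-j)}$ we have $\pi_j(b)\ge e^{-1/Z}-e^{-Z}$, which is close to $1$.

Add a last variable $\theta_{N+1}$. Let $b_k$ take the values $Z^{-2(N-j)}$ on consecutive arcs of $\theta_{N+1}$ of lengths $W_{kj}$. Take Fej\'er means, first in $\theta_{N+1}$ and then in the other variables. For any given $\delta'>0$, this produces an integer $Z$ and positive trigonometric polynomials $b_k$ on $\T^{N+1}$ such that
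\begin{equation}\label{weights}
|E_N\pi_j(b_k)-W_{kj}|\le\delta' .
\end{equation}
The $b_k$ have bounded degree, and their coefficients are continuous in $K$.

Write $\pi_j$ for the operator that multiplies the $k$-th block by $\pi_j(b_k)$, and set
$$\cM=\mathrm{Id}-\sum_{j=1}^N\pi_jE_j\qquad\text{on }\T^{N+1}.$$
The equation $(\cM-cA)U=F$ is solved by
$$U=(I-cA)^{-1}\Big(F+\sum_{j=1}^N\pi_jE_j\bar U\Big),$$
where $\bar U=E_NU$ is determined by
$$\Big(\mathrm{Id}-\sum_{j=1}^N(E_N\pi_j)E_j-cA\Big)\bar U=E_NF .$$
By \eqref{weights}, the operator in the last equation is an $O(\delta')$ perturbation of $c(\cL-A)$. Take $\delta'$ small and recall \eqref{KI}. We obtain $\cA$-valued functions $U^1,U^2$, continuous in $(K,\theta)$, such that
\begin{equation}\label{U12}
\begin{aligned}
(\cM-cA)U^1&=\pi_0, &\qquad \|E_0U^1-K/2\|&\le2\varepsilon,\\
(\cM-cA)U^2&=cA, &\qquad \|E_0U^2-(K-I)\|&\le2\varepsilon .
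\end{aligned}
\end{equation}

Also put $V=(I-c\hat A)^{-1}\big(c/2+\sum_{j=1}^N\pi_jE_jv\big)$. This function is positive because $c\alpha<1$. Since $(I-c\hat A)v=c+\sum_{j=1}^NW_jE_jv$, where $W_j$ multiplies the $k$-th component by $W_{kj}$, we have $E_NV\le v$ for small $\delta'$. Consequently,
\begin{equation}\label{super}
(\cM-c\hat A)V=\frac c2+\sum_{j=1}^N\pi_jE_j(v-E_NV)\ge\frac c2 .
\end{equation}

\medskip\noindent\emph{Step 3. The orders.}
For a large integer $J$, set
$$T_j=2^{J\ell_j},\qquad T=T_1,\qquad\sigma=1/T_0,\qquad\theta(t)=(t/T_1,\dots,t/T_{N+1}),$$
$$q_k(t)=\frac{b_k(\theta(t))}{J\log2}.$$
These orders are positive $T$-periodic trigonometric polynomials with $q_k+|q_k'|=O(1/J)$. Note that $T_j^{-q_k}=e^{-b_k\ell_j}$ and $\sigma T\to0$ as $J\to\infty$.

Let $\langle u\rangle$ denote the mean of a $T$-periodic function. Define
$$g_k(t)=\int_T^\infty e^{-\sigma r}\nu_{q_k(t)}(dr),\qquad g=\sum_kg_kP_k,\qquad\cN u=L^\sigma u+g\langle u\rangle .$$
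The density of $e^{-\sigma r}\nu_{q_k(t)}(dr)$ is decreasing. Hence, for $T$-periodic $\psi\ge0$,
$$\int_0^\infty\psi(t-r)\,e^{-\sigma r}\nu_{q_k(t)}(dr)\ge g_k(t)\langle\psi\rangle .$$
It follows that $\cN$ satisfies the maximum principle \eqref{MP} on $T$-periodic functions.

Using $\int_0^\infty(1-e^{-\sigma r})\nu_p(dr)=\sigma^p$, we find
$$g_k=\frac{T^{-q_k}}{\Gamma(1-q_k)}-\sigma^{q_k}+O(\sigma T)=\pi_0(b_k)+o(1).$$
We claim that, for every trigonometric polynomial $U$ on $\T^{N+1}$,
\begin{equation}\label{consist}
\cN(U\circ\theta)-(\cM U)\circ\theta\to0\quad\text{uniformly as }J\to\infty .
\end{equation}
For $U=1$, this follows from $\sigma^{q_k}+g_k=e^{-b_k\ell_1}+o(1)$. Next let $U$ be a character, and let $\theta_j$ be the last variable on which it depends. Then $U\circ\theta=e^{i\omega t}$, with $|\omega|$ comparable to $1/T_j$. Thus $\cN$ multiplies $U\circ\theta$ by $(\sigma+i\omega)^{q_k}=e^{-b_k\ell_j}+o(1)$. On the other hand, $\cM$ multiplies $U$ by $1-\sum_{h=j}^N\pi_h(b_k)=e^{-b_k\ell_j}$. This proves \eqref{consist}. The argument also shows that $\langle U\circ\theta\rangle=E_0U$ for large $J$.

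\medskip\noindent\emph{Step 4. The periodic problem.}
Approximate $V$ by a Fej\'er mean $\tilde V$, uniformly in $K$. By \eqref{super} and \eqref{consist}, the positive function $w=\tilde V\circ\theta$ satisfies $(\cN-c\hat A)w\ge c/4$ for large $J$.

Let $u$ be continuous and $T$-periodic, with $\cN u$ defined everywhere. Suppose that $|u_k|/w_k$ attains its maximum $E>0$, over all blocks and times, at $(k,t)$. As in \eqref{MP2},
$$E\,(\cN w)_k(t)\le|(\cN u)_k(t)|\le Ec\,(\hat Aw)_k(t)+\|(\cN-cA)u\|_\infty .$$
Therefore
\begin{equation}\label{apriori}
\|u\|_\infty\le C\,\|(\cN-cA)u\|_\infty,
\end{equation}
with $C$ independent of $K$ and $J$.

For continuous $T$-periodic $F$ with values in $\cA$, consider the equation
$$u=G\big[F+(B+cA)u-g\langle u\rangle\big],$$
with $G$ from Lemma \ref{lem.G}. It implies $(\cN-cA)u=F$. The operator $G$ is compact on continuous periodic functions. By \eqref{apriori} and the Fredholm alternative, there is a unique solution $u=\cR F$. It takes values in $\cA$, and for fixed $J$ the operator $\cR$ depends continuously on $K$.

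Approximate $U^1$ and $U^2$ by Fej\'er means, and use \eqref{U12}, \eqref{consist} and \eqref{apriori}. For large $J$ we obtain
\begin{equation}\label{close}
\|\langle\cR g\rangle-K/2\|\le3\varepsilon,\qquad\|\langle\cR(cA)\rangle-(K-I)\|\le3\varepsilon .
\end{equation}
If $\varepsilon$ is small, the continuous map $K\mapsto K_*+K-2\langle\cR g\rangle$ sends $\Sigma$ into itself. Choose $K$ to be a fixed point, which exists by Brouwer's theorem. Then
\begin{equation}\label{fixed}
\langle\cR g\rangle=K_*/2,\qquad\|K-K_*\|\le6\varepsilon .
\end{equation}

\medskip\noindent\emph{Step 5. Exponential growth.}
Let $\xi$ be a real vector with $\xi^\top K_*=2\xi^\top$ and $\xi^\top\xi=1$, and let $x$ solve \eqref{lin} with $x_0=\xi$. Suppose that $\limsup t^{-1}\log\|x(t)\|<\sigma$. Then $z=e^{-\sigma t}(x-\xi)$ vanishes for $t\le0$ and decays exponentially. Moreover,
$$z=G\big[(B+cA)z+cA\xi\,e^{-\sigma t}\mathbf 1_{t>0}\big].$$
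Indeed, both sides vanish for $t\le0$ and have the same image under $L^M$, so they agree by \eqref{MP2}.

Sum the translates of this identity, using Lemma \ref{lem.G}(ii). The continuous periodic function $Y(t)=\sigma T\sum_{j\in\mathbb Z}z(t+jT)$ then satisfies
$$(\cN-cA)Y=g\langle Y\rangle+cA\xi\,e(t),$$
where $e$ is $T$-periodic and $e(t)=\sigma Te^{-\sigma t}/(1-e^{-\sigma T})$ on $(0,T]$. Since $e\to1$ uniformly as $J\to\infty$, the relations \eqref{apriori}, \eqref{close} and \eqref{fixed} give
$$\langle Y\rangle=\tfrac12K_*\langle Y\rangle+(K_*-I)\xi+O(\varepsilon)+o(1).$$
The error terms do not depend on $Y$, and the constant in $O(\varepsilon)$ is absolute. Multiplying by $\xi^\top$ yields $0=1+O(\varepsilon)+o(1)$. This is impossible for small $\varepsilon$ and large $J$. Hence $\limsup t^{-1}\log\|x(t)\|\ge\sigma>0$.
\end{proof}

\begin{ex}\label{ex}
Let $m=1$ and $c=1$. Let $A$ be multiplication by a nonreal number $\lambda$ on $\mathbb C=\R^2$, where $\Re\lambda>|\lambda|^2$. Then $\cA=\mathbb C$ and $\alpha=|\lambda|<1$. The network of depth $0$ with $a_1=1$ is subcritical and has gain $1/(1-\lambda)$.

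Given a subcritical network, run it on $0\le\theta_1<p$, and let $w_{10}=1$ be the only nonzero rate on $p\le\theta_1<1$. If $p>|\lambda|$, the new network is subcritical, as we see by taking $v$ to be a large constant on the second interval. The gain is multiplied by the nonreal number $\zeta=p(1-\lambda)/(p-\lambda)$. Since
$$p^2|1-\lambda|^2-|p-\lambda|^2=(1-p)\big(2p\,\Re\lambda-(1+p)|\lambda|^2\big),$$
we have $|\zeta|>1$ for $p$ close to $1$. Convex combinations of the gains $\zeta^j/(1-\lambda)$ fill $\mathbb C$, so Proposition \ref{prop.real} applies with $\Lambda=1$.

For instance, the system
$$D^qx=\frac16\begin{pmatrix}1&-2\\2&1\end{pmatrix}x$$
is asymptotically stable for every constant order $q\le0.7$, by Matignon's theorem. Yet it is exponentially unstable for some smooth periodic order with values in $(0,0.01)$.
\end{ex}

\subsection{Proofs of the main theorems}\label{sec.proofs}

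\begin{proof}[Proof of Theorem \ref{thm.instab}]
Let $K_*$ be given by Lemma \ref{lem.alg}(ii), and take a simplex in $\cS$ containing $K_*$ in its interior. By Lemma \ref{lem.net}, a small perturbation turns its vertices into gains of subcritical networks. Proposition \ref{prop.real} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.stab}]
If $\det A=0$, there are nonzero constant solutions. If $\det A\ne0$ and $\mu(A)>0$, Theorem \ref{thm.instab} applies. This proves necessity.

For sufficiency, we may take $c=1$, since $\mu(cA)=c\mu(A)$. Let $\chi$ equal $1$ for $t\le0$ and $\max\{0,1-t\}$ for $t\geq0$. The function $z=x-\chi x_0$ vanishes for $t\le0$, and for $t>0$ it satisfies
$$\|D^qz-Az\|=\|\chi Ax_0-D^q(\chi x_0)\|\le C(1+t)^{-q_-}\|x_0\| .$$
Let $w(t)=(1+\delta\max\{t,0\})^{q_-}$ with $0<\delta\le1$, and put $y=wz$. Then
$$D^{q_k}y_k(t)-w(t)D^{q_k}z_k(t)=\int_0^t\Big(\frac{w(t)}{w(t-r)}-1\Big)y_k(t-r)\,\nu_{q_k(t)}(dr).$$
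With $R=t+1/\delta$, the right-hand side is at most $\sup_{s\le t}\|y(s)\|$ times
$$\int_0^R\big((1-r/R)^{-q_-}-1\big)\,\nu_{q_k(t)}(dr)\le CR^{-q_k(t)}\le C\delta^{q_-}.$$
Lemma \ref{lem.est} therefore gives
$$\sup_{s\le t}\|y(s)\|\le C\|x_0\|+C\delta^{q_-}\sup_{s\le t}\|y(s)\| .$$
Choosing $\delta$ small proves \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $m=1$, every norm is a product norm, so $\mu(A)$ is the largest real part of an eigenvalue. For $m=n$, the product norms are $\max_i|x_i|/d_i$ with $d_i>0$. Hence
$$\mu(A)=\inf_{d>0}\max_i\Big(a_{ii}+\sum_{j\ne i}|a_{ij}|\,d_j/d_i\Big).$$
By the Collatz--Wielandt formula, this is nonpositive exactly when the matrix in (ii) is a possibly singular M-matrix. For a matrix with nonpositive off-diagonal entries, this is equivalent to all principal minors being nonnegative \cite[Chapter 6]{BermanPlemmons}.
\end{proof}

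\begin{proof}[Proof of Theorem \ref{thm.nonlin}]$ $

\emph{Proof that (ii) implies (i).}
We show that a solution whose history lies in an invariant set $C=C_1\times\dots\times C_m$ stays in $C$. Otherwise, for some $t>0$, the function $e^{-Ms}\max_k\operatorname{dist}(x_k(s),C_k)$ attains a positive maximum over $s\leq t$ at $s=t$, in some block $k$. Let $p$ be the blockwise projection of $x(t)$ onto $C$. Put $d=|x_k(t)-p_k|=\|x(t)-p\|$ and $l=(x_k(t)-p_k)/d$. The invariance of $C$ gives $l\cdot f_k(p)\le0$. Applying \eqref{MP} to $de^{M(s-t)}-l\cdot(x_k(s)-p_k)$, we get
$$dM^{q_k(t)}\le c\,l\cdot f_k(x(t))\le cd\Lip f .$$
This is false if $M$ was chosen large enough.

\medskip
\emph{Proof that (i) implies (ii).}
Take $\varepsilon$ and $\delta$ as in (i), and let $H=\{\|x\|\le\delta\}$. Consider the points obtained from $H$ by finitely many operations of two kinds: following the flow of $x'=f(x)$ forward, and taking convex combinations with separate weights in each block. The closure of this set is a product of convex sets, contains $H$, and is positively invariant. It suffices to show that every such point $z$ satisfies $\|z\|\le\varepsilon$. Let $z^1,\dots,z^I\in H$ be the points from which $z$ is obtained.

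\medskip\noindent\emph{Step 1. A delay equation that approximately reaches $z$.}
Let $c\Lip f\le1/4$ and $R_c=(\mathrm{Id}-cf)^{-1}$. Take a Lipschitz curve $\Phi:(-\infty,0]\to H$ with $\Phi(-i-1)=z^i$ and $\Phi=0$ on $[-1,0]$.

We shall choose an integer $J$ and Lipschitz functions $\beta_k(j,\cdot):\T\to(-\infty,j-1]$ for $j=0,\dots,J$, with $\beta_k(0,\cdot)=-1$. Interpolating linearly in the first variable gives $\beta_k(s,\theta)\le s-1$. Define $U(s,\theta)=\Phi(s)$ for $s\le0$, and
\begin{equation}\label{delay}
U_k(s,\theta)-\bar U_k(\beta_k(s,\theta))=cf_k(U(s,\theta)),\qquad 0\le s\le J,
\end{equation}
where the bar denotes the mean over $\theta$. This equation is solved step by step using $R_c$, and $U$ is bounded and Lipschitz.

Choosing $\beta_k(j,\cdot)\equiv i$ for all $k$ gives the implicit Euler step $\bar U(j)=R_c(\bar U(i))$. Alternatively, let $\beta_k(j,\cdot)$ take given integer values on arcs of given lengths, joined on sufficiently short arcs. Then $\bar U(j)$ is within $O(c)$ of a prescribed blockwise convex combination of earlier values. Here the constant depends only on $\Lip f$ and on the norms of those values.

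The implicit Euler scheme converges as $c\to0$, and the number of convex combinations needed to produce $z$ is fixed. Hence we can choose $c$, $J$ and $\beta$ so that $\bar U(J)$ is as close to $z$ as we wish. We fix such a choice and prove that $\|\bar U(J)\|\le\varepsilon$.

\medskip\noindent\emph{Step 2. Orders that imitate the delays.}
For small $\eta>0$, let
$$\tau(s)=\exp\exp\big((J+1-s)/\eta\big),\qquad t_\eta=\tau(0)-\tau(J).$$
For $t\le t_\eta$, define $s(t)\le J$ by $\tau(s(t))=\tau(0)-t$. Then $s(0)=0$ and $0<s'\le\eta$. Set
$$q_k(t)=1/\log\tau\big(\beta_k(s(t),t)\big),\qquad0\le t\le t_\eta,$$
and extend $q_k$ by constants. These orders are admissible and tend to $0$ uniformly as $\eta\to0$.

We claim that, if $\Psi$ is bounded and Lipschitz on $(-\infty,J]\times\T$ and $\psi(t)=\Psi(s(t),t)$, then
\begin{equation}\label{imitate}
D^{q_k}\psi(t)=\psi(t)-\bar\Psi\big(\beta_k(s(t),t)\big)+o(1)
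\end{equation}
uniformly on $(0,t_\eta]$.

Write $\beta=\beta_k(s(t),t)$, $p=q_k(t)$ and $r_\pm=\tau(\beta\mp\sqrt\eta)$, so that $p\log r_\pm=e^{\pm1/\sqrt\eta}$. The range $r<1$ contributes $O(p)$ to \eqref{marchaud}, because $\psi$ is Lipschitz uniformly in $\eta$. The $\nu_p$-measure of $[r_-,r_+]$ tends to $1$, and that of the rest of $[1,\infty)$ tends to $0$.

Since $\beta\le s(t)-1$, we have $\tau(s(t))\le r_-$. For $r\in[r_-,r_+]$ it follows that
$$\tau(s(t-r))=\tau(s(t))+r\in[r_-,2r_+],$$
and hence $|s(t-r)-\beta|\le2\sqrt\eta$. We may therefore replace $\psi(t-r)$ by $\Psi(\beta,t-r)$ in this range. Finally, $\Psi(\beta,\cdot)-\bar\Psi(\beta)$ has a bounded primitive, while the density of $\nu_p$ is decreasing and is $O(p)$ on $[1,\infty)$. Integration by parts gives \eqref{imitate}.

\medskip\noindent\emph{Step 3. Comparison.}
By \eqref{delay} and \eqref{imitate}, the function $u(t)=U(s(t),t)$ satisfies $D^qu-cf(u)=o(1)$ on $(0,t_\eta]$. Applying \eqref{imitate} to $w(t)=e^{s(t)}$ gives $D^{q_k}w\ge w/2$ there, for small $\eta$.

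Let $x$ solve \eqref{nonlin} with the history $u|_{(-\infty,0]}$, which takes values in $H$. Let $E$ be the maximum of $\|x-u\|/w$ on $[0,t_\eta]$. Since $w\geq1$ on this interval, \eqref{MP2} gives $E/2\le E/4+o(1)$, so $E\to0$. By (i), we conclude that $\|u\|\le\varepsilon+o(1)$ on $[0,t_\eta]$. Averaging over $[t_\eta-1,t_\eta]$ and letting $\eta\to0$ yields $\|\bar U(J)\|\le\varepsilon$. Hence $\|z\|\le\varepsilon$.
\end{proof}

\section{Conclusions}

We have characterized the Caputo systems that are stable for all time-dependent orders and all time scales of the memory, in every dimension and for every grouping of the variables. Both the linear and the nonlinear answers are expressed through the first-order system $x'=f(x)$. They show that any stability gained from constant fractional orders, beyond what invariant convex product sets provide, can be destroyed by varying the orders.

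Two restricted problems remain open. If $c$ is fixed in advance, our linear criterion is still sufficient, but Theorem \ref{thm.instab} gives necessity only for $c\le c_0$. Also, the destabilizing orders constructed here take very small values and have very long periods. We do not know the exact stability region when the orders are confined to a prescribed interval $[q_-,q_+]$ with $0<q_-<q_+$.

\section*{Appendix}

\subsection*{A.1. Proof of Lemma \ref{lem.G}}

We use a version of the approximate inversion technique of \cite{Zheng}. Let $h_p(r)=r^{p-1}/\Gamma(p)$ for $r>0$, and $h_p(r)=0$ otherwise. For $M\geq1$, define
$$Qg(t)=\int_0^\infty e^{-Mr}h_{q(t-r)}(r)\,g(t-r)\,dr .$$
For $p,p'\in[q_-,q_+]$ and $\varepsilon\ge0$, put
$$\Theta_{p,p'}(\varepsilon)=\int_\varepsilon^\infty\big(h_p(1)-h_p(1-\rho)\big)\,\nu_{p'}(d\rho).$$
Both $\Theta$ and $\partial_p\Theta$ are uniformly bounded. The formula for the fractional derivative of a power gives $\Theta_{p,p'}(0)=1/\Gamma(p-p')$, which is $0$ when $p=p'$. Moreover,
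$$\frac1x\,\Theta_{p,p}\Big(\frac1x\Big)=\frac{\sin\pi p}{\pi}\cdot\frac{x^p-\max\{x-1,0\}^p}{x}$$
is a probability density on $(0,\infty)$; see \cite[Section 6]{SKM}.

Write $p=q(t-r)$ and $p'=q(t)$. By Fubini's theorem and scaling, the integral that defines $L^MQg(t)$, truncated at $\varepsilon$, equals
$$\int_0^\infty e^{-Mr}g(t-r)\,r^{p-p'-1}\,\Theta_{p,p'}(\varepsilon/r)\,dr .$$
With $p$ replaced by $p'$, this is an approximate identity, and it tends to $g(t)$ by left continuity. Since $|p-p'|\le r\Lip q$, the difference between the two kernels is at most $C(1+|\log r|)e^{-Mr}$, uniformly in $\varepsilon$. Dominated convergence gives $L^MQ=\mathrm{Id}+H$, where
$$Hg(t)=\int_0^\infty e^{-Mr}\,\frac{r^{p-p'-1}}{\Gamma(p-p')}\,g(t-r)\,dr .$$
The kernel of $H$ is bounded by $Ce^{-Mr}$. Thus $\|H\|\le C/M$, while $\|Q\|\le CM^{-q_-}$. For large $M$, set $G=Q(\mathrm{Id}+H)^{-1}$.

The kernels of $Q$ and $H$ are dominated by integrable functions of $r$. For $r$ in compact subsets of $(0,\infty)$, they are uniformly continuous in $(t,r)$ and in $q$. Hence $Q$ and $H$ have the properties (ii) and (iii), and the Neumann series transfers these to $G$. \qed

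\subsection*{A.2. Proof of Lemma \ref{lem.holder}}

We adapt the oscillation argument of Silvestre \cite{Silvestre} to one-sided kernels. By translation, it suffices to find $\Lambda\ge2$ and $\gamma\in(0,q_-)$ such that
$$\operatorname{osc}_{[-4^{-j},0]}u\le\Lambda4^{-\gamma j}\qquad\text{for all }j\in\mathbb Z .$$
This is clear for $j\le0$. Assume it for all indices up to some $j\ge0$. Let $\omega$ be the oscillation of $u$ on $[-4^{-j},0]$. We may suppose that $\omega>\Lambda4^{-\gamma(j+1)}$, since otherwise the next step is immediate.

Let $v(t)=(u(4^{-j}t)-u_0)/\omega$, with $u_0$ chosen so that $v([-1,0])=[0,1]$. For the rescaled order we have $|D^qv|\le4/\Lambda$. The induction hypothesis gives $v(t)\le|16t|^\gamma$ and $1-v(t)\le|16t|^\gamma$ for $t<-1$. Replacing $v$ by $1-v$ if necessary, we may assume that $v\le1/2$ on at least half of $[-1,-3/4]$.

Put $\kappa=1-4^{-\gamma}$. Let $\phi$ equal $0$ on $(-\infty,-1/2]$ and $1$ on $[-1/4,0]$, and be linear in between. Suppose that $v>1-\kappa$ somewhere on $[-1/4,0]$. Then the maximum of $v+\kappa\phi$ over $[-1,0]$ exceeds $1$ and is attained at some $s>-1/2$. At this point,
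$$c_1-\int_{1/2}^\infty\big((32r)^\gamma-1\big)\,\nu_{q(s)}(dr)\le D^q(v+\kappa\phi)(s)\le\frac4\Lambda+C\kappa .$$
Here $c_1>0$ comes from the set where $v\le1/2$, and both $c_1$ and $C$ depend only on $q_\pm$. The integral and $\kappa$ tend to $0$ as $\gamma\to0$, uniformly in the order. For small $\gamma$ and large $\Lambda$ this is a contradiction. Hence $0\le v\le4^{-\gamma}$ on $[-1/4,0]$, which completes the induction. \qed

\end{document}
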